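# The homotopy type of the totally non-negative monoid

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a split, semisimple, simply connected group over $\mathbf Q$. In [L94] Lusztig attached to $G$ a submonoid $G_{\ge0}$ of $G(\mathbf R)$. For $SL_n$ it consists of the matrices all of whose minors are non-negative. In [L19] he gave a presentation of $G_{\ge0}$ in which subtraction does not occur. This presentation defines a monoid $\mathfrak G(K)$ for any semifield $K$.

One aim of [L19] is to recover $G$, and the objects attached to it, from positivity. Here we ask what can be recovered from $\mathfrak G(K)$ as an *abstract* monoid, with no topology and no coordinates. The natural invariant is its classifying space $B\mathfrak G(K)$. For the braid monoid of a Weyl group, whose presentation has a similar shape, the classifying space is the space of regular orbits [D]. For a general monoid it can have any connected homotopy type [McD].

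We determine $B\mathfrak G(K)$ for all archimedean semifields and, if $G$ is almost simple of rank $\ge2$, its fundamental group for all semifields. It turns out that the abstract monoid records the Chevalley group, the homotopy groups of its real points and, in the stable case, the algebraic $K$-theory of the ground field.

**0.2.** Let $A$ be the ring of formal differences of elements of $K$. We call $K$ *archimedean* if $K\ne\{1\}$, the map $K\to A$ is injective, and for each $a\in K$ there is a positive integer $n$ with $n-a\in K$.

For such $K$, the ring homomorphisms $A\to\mathbf R$ which are positive on $K$ form a compact space $X$. Let $\mathcal G$ be the identity component of the group $C(X,G(\mathbf R))$ of continuous maps. Let $\Gamma$ be the inverse image of $\mathcal G$ in $G(A)$, regarded as a discrete group. For example, if $K=k_{>0}$ for a subfield $k$ of $\mathbf R$, then $\mathcal G=G(\mathbf R)$ and $\Gamma=G(k)$.

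The main result is proved in §2, after preliminaries in §1.

(a) *If $K$ is archimedean, then $B\mathfrak G(K)$ is weakly equivalent to the homotopy fibre of $B\Gamma\to B\mathcal G$. In particular, $\pi_nB\mathfrak G(K)=\pi_n\mathcal G$ for $n\ge2$.*

In §3 we replace the monoid by a smaller object. The positive configurations of $n+1$ decorated flags form a set $\operatorname{Conf}_n(K)$, and omitting flags makes $\operatorname{Conf}_\bullet(K)$ a semisimplicial set.

(b) *If $K$ is archimedean, then $\mathfrak G(K)$ and $\operatorname{Conf}_\bullet(K)$ have the same homology with coefficients in $\mathbf F_\ell$, for every prime $\ell$.*

In §4 we drop the archimedean hypothesis. Let $\operatorname{St}(A)$ be the Steinberg group of the type of $G$.

(c) *Let $G$ be almost simple of rank $\ge2$ and let $K$ be any semifield. Lusztig's presentation, read as a presentation of a group, defines the quotient of $\operatorname{St}(A)$ by the Steinberg symbols with both entries in $K$.*

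**0.3.** In §5 we derive consequences, of which the following are examples.

(a) *The monoid of totally non-negative matrices in $SL_n(\mathbf Q)$ has the real cohomology of $SU(n)$. For $n\ge3$ its second integral homology group is $\bigoplus_p\mathbf F_p^*$.*

(b) *Milnor's conjecture on the homology of Lie groups made discrete holds for $G(\mathbf R)$ if and only if the abstract monoid $G_{\ge0}$ is acyclic modulo every prime.*

(c) *For $k\subset\mathbf R$, the plus construction on the classifying space of $\bigcup_nSL_n(k)_{\ge0}$ is the homotopy fibre of $BSL(k)^+\to BSO$.*

**0.4.** The idea of comparing a discrete monoid with a space through a covering by contractible open sets comes from Segal's work on monoids of embeddings [Se]. Neeb [N] related the group freely generated by a Lie semigroup to a covering of the ambient Lie group; this anticipates the statement on $\pi_1$ in 0.2(a) when $K=\mathbf R_{>0}$. Positive configurations of flags are due to Fock and Goncharov [FG]. For $SL_2(\mathbf R)$, a description of the third homology by ordered configurations of points goes back to Parry and Sah [PS].

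We do not prove Milnor's conjecture. Nor do we determine the higher homotopy groups for the non-archimedean semifields $\mathbf R(t)_{>0}$ and $\mathbf Z$ of [L19]; for these only 0.2(c) applies.

## Contents

1. Archimedean semifields.
2. The space $B\mathfrak G(K)$.
3. Positive configurations.
4. The group $\Pi(K)$.
5. Homology and $K$-theory.

## 1. Archimedean semifields

**1.1.** Fix a pinning of $G$. It consists of a split maximal torus $T$, opposed Borel subgroups $B^\pm=TU^\pm$, and parametrizations $x_i,y_i$ of the root subgroups for $\pm\alpha_i$, where $\alpha_i$ $(i\in I)$ are the simple roots. Let $h_i$ be the simple coroots, and write $\langle i,\alpha\rangle$ for the pairing of $h_i$ with $\alpha$. Let $r$ be the rank. Fix a reduced word $(i_1,\dots,i_\nu)$ for the longest element $w_0$ of the Weyl group, and let $\dot w_0$ be its representative as in [L19, 2.1].

The monoid $\mathfrak G(K)$ has generators $x_i(a),y_i(a),h_i(a)$, for $i\in I$ and $a\in K$, and the following relations.

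(R1) $x_i(a)x_i(b)=x_i(a+b)$, and likewise for $y_i$.

(R2) $x_i(a_1)x_j(a_2)\cdots=x_j(a'_1)x_i(a'_2)\cdots$ for $i\ne j$, and likewise for $y_i,y_j$. Here $(a_k)\mapsto(a'_k)$ is the subtraction-free bijection of [L19, 2.4].

(R3) $x_i(a)y_i(c)=y_i(c/u)h_i(u)x_i(a/u)$, where $u=1+ac$.

(R4) $x_i(a)y_j(c)=y_j(c)x_i(a)$ for $i\ne j$.

(R5) $h_i(1)=1$, $h_i(a)h_i(b)=h_i(ab)$ and $h_i(a)h_j(b)=h_j(b)h_i(a)$.

(R6) $h_i(a)x_j(b)=x_j(a^mb)h_i(a)$ and $h_i(a)y_j(b)=y_j(a^{-m}b)h_i(a)$, where $m=\langle i,\alpha_j\rangle$.

This is the presentation of [L19, 2.10]: given (R5) and (R6), relation (iii) there is equivalent to (R3). Let $\mathfrak U(K)$ be the monoid with generators $x_i(a)$ and relations (R1), (R2).

**1.2.** An identity between subtraction-free rational functions holds in every semifield [BFZ, 2.1.6]. Moreover $A$ is a $\mathbf Q$-algebra in which the elements of $K$ are invertible. Hence an identity in $G$ with subtraction-free parameters, valid for indeterminates, specializes to an identity in $G(A)$. In particular there is a homomorphism $\pi:\mathfrak G(K)\to G(A)$.

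Consider products
$$t=\prod_ih_i(c_i),\qquad v=x_{i_1}(a_1)\cdots x_{i_\nu}(a_\nu),\qquad u=y_{i_1}(b_1)\cdots y_{i_\nu}(b_\nu)$$
with parameters in $K$. Let $\mathfrak U_{>0}(K)\subset\mathfrak U(K)$ be the set of all $v$, and let $\mathfrak G_{>0}(K)\subset\mathfrak G(K)$ be the set of all $tvu$. In $G(A)$, let $T_K$, $P$, $N$ be the sets of all $t$, $tv$, $u$, respectively.

The following statements are proved in [L19, 2.8–2.10, 3.2] by subtraction-free changes of parameters. They therefore hold for any $K$.

(a) *$\mathfrak G_{>0}(K)$ is a left ideal of $\mathfrak G(K)$, and $\mathfrak U_{>0}(K)$ is a left ideal of $\mathfrak U(K)$. Also $PP\subset P$.*

(b) *The equation $pu=u'p'$ defines a bijection between the parameters of $(p,u)\in P\times N$ and those of $(u',p')\in N\times P$. It is subtraction-free in both directions.*

(c) *The equation $pU^-(A)=ut\dot w_0U^-(A)$ defines a bijection between the parameters of $p\in P$ and those of $(u,t)\in N\times T_K$. It is subtraction-free in both directions.*

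For $K=\mathbf R_{>0}$ we write $U^+_{>0}$, $B^+_{>0}$, $G_{>0}$ for the sets of all $v$, $tv$, $tvu$ in $G(\mathbf R)$. Each has $1$ in its closure.

**1.3.** Until the end of §3 we assume that $K$ is archimedean. Let $\iota:A\to C(X,\mathbf R)$ be evaluation. We use the same letter for the maps it induces on points of varieties.

(a) *We have $K=\iota^{-1}C(X,\mathbf R_{>0})$, and $\iota(A)$ is dense in $C(X,\mathbf R)$.*

The set $K\cup\{0\}$ contains $\mathbf Q_{\ge0}$ and is closed under sums and products. Every element of $A$ can be moved into it by adding an integer. For such a set, the representation theorem of Krivine and Kadison–Dubois [Ma, 5.4.4] says that it contains every $a\in A$ which is strictly positive on $X$.

If $X$ were empty, this would apply to $a=-1$ and give $A=0$, which is excluded. So an element which is positive on $X$ is non-zero, and lies in $K$. Density follows from the Stone–Weierstrass theorem. This proves (a).

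Here are some archimedean semifields.

(i) The positive elements of a subfield of $\mathbf R$. Then $X$ is a point.

(ii) The totally positive elements of a totally real number field. Then $X$ is the set of real embeddings.

(iii) $C(X,\mathbf R_{>0})$, for a non-empty compact Hausdorff space $X$.

(iv) The elements of $\mathbf R(t)$ which are regular and positive at $t=0$. Then $X$ is a point, and $\iota$ is not injective.

**1.4.** We show:

(a) *Let $\Omega$ be an open subvariety of an affine $\mathbf Q$-variety $Z$. If $z\in Z(A)$ and $\iota(z)$ takes its values in $\Omega(\mathbf R)$, then $z\in\Omega(A)$.*

Let $f_1,\dots,f_m$ generate the ideal of $Z-\Omega$, and put $f=\sum f_j^2$. By 1.3(a), $f(z)$ lies in $K$, so it is a unit. Hence $z$ factors through $\{f\ne0\}\subset\Omega$. This proves (a).

(b) *The map $\pi$ is a bijection from $\mathfrak G_{>0}(K)$ onto $\{g\in G(A);\ \iota(g)\in C(X,G_{>0})\}$. The analogous statement holds for $\mathfrak U_{>0}(K)$ and $U^+(A)$. Similarly, $P=\{b\in B^+(A);\ \iota(b)\in C(X,B^+_{>0})\}$.*

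By [FZ, Theorem 1.2], the product $tvu$ defines an isomorphism of the torus $\mathbf G_m^{2\nu+r}$ onto an open subvariety $\Omega$ of $G$. This isomorphism is defined over $\mathbf Q$. It shows that $\pi$ is injective on $\mathfrak G_{>0}(K)$.

If $\iota(g)$ takes values in $G_{>0}$, then $g\in\Omega(A)$ by (a). Its parameters are positive on $X$, so they lie in $K$. The products $v$ and $tv$ are likewise open immersions into $U^+$ and $B^+$, and the same argument applies. This proves (b).

The same isomorphism shows that $C(X,G_{>0})$ is open in $C(X,G(\mathbf R))$ and homeomorphic to $C(X,\mathbf R_{>0})^{2\nu+r}$. It is therefore contractible. By 1.3(a), the image of $\mathfrak G_{>0}(K)$ is dense in it. The corresponding facts hold for $U^+$ and $B^+$.

## 2. The space $B\mathfrak G(K)$

**2.1.** If a discrete group $\Delta$ acts on a space $Z$, we write $Z_{h\Delta}=E\Delta\times_\Delta Z$. We use the following form of the Seifert–van Kampen theorem [Lu, A.3.1].

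(a) *Let $O$ be a contravariant functor from a small category $\mathcal C$ to the open subsets of a space $Z$. Assume that, for each $z\in Z$, the full subcategory $\mathcal C_z$ of objects $c$ with $z\in O(c)$ has contractible nerve. Then $\operatorname{hocolim}O\to Z$ is a weak equivalence.*

If each $O(c)$ is contractible, the projection $\operatorname{hocolim}O\to B\mathcal C$ is also a weak equivalence. If in addition $\Delta$ acts on $\mathcal C$ and $Z$ compatibly with $O$, both maps are equivariant. We then obtain

(b) $(B\mathcal C)_{h\Delta}\simeq Z_{h\Delta}$.

**2.2.** Let $Z$ be a topological group, and let $\mathcal S$ be a contractible open subset with $1$ in its closure. Let $\iota:\Delta\to Z$ be a homomorphism with dense image. Let $\pi:\mathfrak M\to\Delta$ be a homomorphism from a monoid, such that:

(i) $\iota\pi(m)\mathcal S\subset\mathcal S$ for all $m\in\mathfrak M$;

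(ii) $\pi$ maps some left ideal $\mathfrak S$ of $\mathfrak M$ bijectively onto $\iota^{-1}(\mathcal S)$.

We show:

(a) $B\mathfrak M\simeq Z_{h\Delta}$, *compatibly with the maps to $B\Delta$.*

Let $\mathcal C$ be the category whose objects are the elements of $\Delta$. A morphism $\gamma\to\gamma'$ is an element $m\in\mathfrak M$ with $\gamma\pi(m)=\gamma'$. The group $\Delta$ acts freely on the nerve of $\mathcal C$, and the quotient is the nerve of $\mathfrak M$. Thus $(B\mathcal C)_{h\Delta}\simeq B\mathfrak M$.

Put $O(\gamma)=\iota(\gamma)\mathcal S$. By (i), this is a contravariant functor with contractible values. By 2.1, it is enough to show that each $\mathcal C_z$ is filtered.

Let $\gamma_1,\dots,\gamma_n$ be objects of $\mathcal C_z$, where $n\ge0$. The set $\bigcap_jO(\gamma_j)$ is a neighbourhood of $z$, and $z$ lies in the closure of $z\mathcal S^{-1}$. Hence the open set
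$$z\mathcal S^{-1}\cap\bigcap_jO(\gamma_j)$$
is non-empty, and contains $\iota(\gamma)$ for some $\gamma\in\Delta$. Then $\gamma$ is an object of $\mathcal C_z$. By (ii), there is for each $j$ a morphism $\gamma_j\to\gamma$ belonging to $\mathfrak S$.

Next let $m,m':\gamma_0\to\gamma_1$ be two morphisms of $\mathcal C_z$. Choose $s:\gamma_1\to\gamma$ as above, with $s\in\mathfrak S$. The elements $ms$ and $m's$ lie in $\mathfrak S$ and have the same image under $\pi$. They are therefore equal. So $\mathcal C_z$ is filtered, and (a) follows.

**2.3.** We now prove 0.2(a). Take $Z=\mathcal G$, $\Delta=\Gamma$ and
$$\mathcal S=C(X,G_{>0}),\qquad\mathfrak M=\mathfrak G(K),\qquad\mathfrak S=\mathfrak G_{>0}(K).$$
The group $\mathcal G$ is open in $C(X,G(\mathbf R))$. It contains $\mathcal S$ and the images of the generators of $\mathfrak G(K)$.

By 1.4, the closure of $\iota(\Gamma)$ contains the open set $\mathcal S$. It is thus an open subgroup of the connected group $\mathcal G$, and so equals $\mathcal G$. Condition 2.2(i) is 1.2(a) for $\mathbf R_{>0}$, applied at each point of $X$. Condition 2.2(ii) follows from 1.2(a) and 1.4(b). Hence

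(a) $B\mathfrak G(K)\simeq\mathcal G_{h\Gamma}$.

The right side is the homotopy fibre of $B\Gamma\to B\mathcal G$. The fibration $\mathcal G\to\mathcal G_{h\Gamma}\to B\Gamma$ gives its higher homotopy groups. This proves 0.2(a). It also gives:

(b) *$\pi_1B\mathfrak G(K)=\Gamma\times_{\mathcal G}\tilde{\mathcal G}$, where $\tilde{\mathcal G}$ is the universal covering group of $\mathcal G$.*

The same argument applies to $\mathfrak U(K)$, with $\Delta=U^+(A)$ and the contractible group $Z=C(X,U^+(\mathbf R))$. We obtain:

(c) *The map $B\mathfrak U(K)\to BU^+(A)$ is a weak equivalence.*

**2.4.** Let $K=k_{>0}$ with $k\subset\mathbf R$. We show:

(a) *The equivalences 2.3(a) can be chosen compatibly with the standard inclusions $SL_n\subset SL_{n+1}$.*

Choose a path $s(\tau)$ with $s(0)=1$ and $s(\tau)\in G_{>0}$ for $\tau>0$. Right multiplication by $s(\tau)$ deforms $G_{\ge0}$, within itself, into the contractible set $G_{>0}$. So $G_{\ge0}$ is contractible.

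We may therefore replace $O(\gamma)=\gamma G_{>0}$ by $\gamma G_{\ge0}$ without changing the weak homotopy type of the homotopy colimit. The new homotopy colimit, and its maps to $B\mathcal C$ and $G(\mathbf R)$, are compatible with the inclusions. This proves (a).

## 3. Positive configurations

**3.1.** Put $U=U^-(A)$, a subgroup of $\Gamma$. A sequence $(f_0,\dots,f_n)$ in $\Gamma/U$ is called *positive* if it has the form
$$(\gamma U,\ \gamma p_1U,\ \dots,\ \gamma p_1\cdots p_nU),\qquad\gamma\in\Gamma,\ p_j\in P.$$
Its terms are distinct, and its non-empty subsequences are positive since $PP\subset P$. The positive sequences thus form a semisimplicial set $Y_\bullet$. We put $\operatorname{Conf}_n(K)=\Gamma\backslash Y_n$.

(a) *Let $n\ge1$. There is a bijection $P^n\to N\times P^{n-1}\times T_K$, subtraction-free in both directions, which takes $(p_1,\dots,p_n)$ to the element $(u,p'_1,\dots,p'_{n-1},t)$ such that*
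$$(U,p_1U,\dots,p_1\cdots p_nU)=u\cdot(U,\ p'_1U,\ \dots,\ p'_1\cdots p'_{n-1}U,\ t\dot w_0U).$$

By 1.2(c), write $p_nU=u_nt'\dot w_0U$. By 1.2(b), write successively $p_ju_{j+1}=u_jp'_j$ for $j=n-1,\dots,1$. Put $u=u_1$, and let $t$ be the product of $t'$ with the torus parts of the $p'_j$. The displayed equality holds because $U^+(A)$ fixes $\dot w_0U$. Each step is reversible, and (a) follows.

Suppose that $g\in\Gamma$ fixes $U$ and takes $t\dot w_0U$ to $t''\dot w_0U$. Then $g\in U^-(A)$ and $gt\in t''U^+(A)$, so $g=1$ and $t=t''$. Together with (a), this gives:

(b) *For $n\ge1$, the group $\Gamma$ acts freely on $Y_n$, and $\operatorname{Conf}_n(K)=P^{n-1}\times T_K\cong K^{(n-1)\nu+nr}$.*

The set $\operatorname{Conf}_0(K)$ is a point. For $G=SL_2$, an element of $\operatorname{Conf}_n(K)$ is a family $(a_{ij})_{0\le i<j\le n}$ in $K$ with $a_{ik}a_{jl}=a_{ij}a_{kl}+a_{il}a_{jk}$ for $i<j<k<l$.

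**3.2.** Let $\mathcal U,\mathcal P,\mathcal N$ be the analogues of $U,P,N$ for the semifield $C(X,\mathbf R_{>0})$. They are contractible spaces, and $\mathcal P$ is open in $C(X,B^+(\mathbf R))$. We show:

(a) *A sequence $(f_0,\dots,f_n)$ in $\Gamma/U$ is positive if its image in $\mathcal G/\mathcal U$ is positive.*

Write $\iota(f_j)=gp_1\cdots p_j\,\mathcal U$ with $p_j\in\mathcal P$. Since $\iota(U)$ is dense in $\mathcal U$, we can choose $\gamma\in f_0$ with $\iota(\gamma)$ as close to $g$ as we wish.

Then $\gamma^{-1}f_j$ lies in the open cell $B^+U^-$ at every point of $X$. By 1.4(a), we have $\gamma^{-1}f_j=b_jU$ with $b_j\in B^+(A)$ and $b_0=1$. The element $\iota(b_{j-1}^{-1}b_j)$ is close to $p_j$, so it lies in $\mathcal P$. By 1.4(b), $b_{j-1}^{-1}b_j\in P$. This proves (a).

**3.3.** Let $|Y|$ be the geometric realization of $Y_\bullet$. We show:

(a) $|Y|_{h\Gamma}\simeq\mathcal G_{h\Gamma}$.

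Let $\mathcal C$ be the set of positive sequences, ordered by the relation of being a subsequence. Its nerve is the barycentric subdivision of $|Y|$. For $\sigma=(f_0,\dots,f_n)$, let $O(\sigma)$ be the set of $z\in\mathcal G$ such that
$$z^{-1}\iota(f_j)=b_j\,\mathcal U,\qquad b_j\in C(X,B^+(\mathbf R)),\qquad b_j^{-1}b_{j+1}\in\mathcal P\qquad(0\le j\le n),$$
where $b_{n+1}=1$. The $b_j$ are unique and depend continuously on $z$, and $O(\sigma)$ is open. The functor $O$ is contravariant and $\Gamma$-equivariant.

We first check that $O(\sigma)$ is contractible. Its elements can be written uniquely as $gp_1\cdots p_{n+1}$, where $p_j\in\mathcal P$ and $\iota(f_j)=gp_1\cdots p_j\,\mathcal U$ for $j\le n$. If $n=0$, this identifies $O(\sigma)$ with $\mathcal U\times\mathcal P$.

If $n\ge1$, apply 3.1 to $C(X,\mathbf R_{>0})$. The sequence $\sigma$ determines $p'_1,\dots,p'_{n-1},t$. The element $u\in\mathcal N$ is arbitrary, and it determines $g,p_1,\dots,p_n$. Hence $O(\sigma)$ is homeomorphic to $\mathcal N\times\mathcal P$.

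Now fix $z\in\mathcal G$. Let $D$ be the set of $f\in\Gamma/U$ such that $z^{-1}\iota(f)=b(f)\,\mathcal U$ with $b(f)\in\mathcal P^{-1}$. Order $D$ by declaring $f<f'$ when $b(f)^{-1}b(f')\in\mathcal P$. By 3.2(a), $\mathcal C_z$ is the set of non-empty finite chains in $D$.

Let $D'$ be a finite subset of $D$. For $b\in\mathcal P^{-1}$ close to $1$ we have $b(f)^{-1}b\in\mathcal P$ for all $f\in D'$. Choose $\gamma\in\Gamma$ with $\iota(\gamma)$ close to $zb$. Then $\gamma U$ is an element of $D$ greater than every element of $D'$. Thus $D$ is non-empty and directed, so $\mathcal C_z$ has contractible nerve. Now (a) follows from 2.1(b).

**3.4.** The group $\Gamma$ acts transitively on $Y_0$ with stabilizer $U$. By 3.1(b), it acts freely on the other simplices. Hence 2.3(a) and 3.3(a) give:

(a) *There is a homotopy cofibre sequence $BU^-(A)\to B\mathfrak G(K)\to|\operatorname{Conf}_\bullet(K)|$.*

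The group $U^-(A)$ is an iterated central extension of $\mathbf Q$-vector spaces, so it is $\mathbf F_\ell$-acyclic. This proves 0.2(b).

## 4. The group $\Pi(K)$

**4.1.** In this section $K$ is any semifield, and $G$ is almost simple of rank $\ge2$. Let $\Pi(K)=\pi_1B\mathfrak G(K)$. This is the group presented by (R1)–(R6). By (R1), $x_i$ and $y_i$ extend to homomorphisms $A\to\Pi(K)$. For $a\in K$ put
$$n_i(a)=x_i(a)y_i(-a^{-1})x_i(a),\qquad n_i=n_i(1).$$
We show:

(a) $n_i(a)=h_i(a)n_i$.

Take $c=1/p$ in (R3), so that $u=(p+a)/p$. The relation becomes
$$y_i(-1/(p+a))\,x_i(a)=h_i(u)\,x_i(a/u)\,y_i(-1/p).$$
Multiply by $x_i(p+a)$ on the left and by $x_i(p)$ on the right. Using (R6) and $(p+a)u^{-2}+a/u=p$, we find that (R3) is equivalent to

(b) $n_i(p+a)=h_i((p+a)/p)\,n_i(p)$ for all $p,a\in K$.

Therefore $h_i(q)^{-1}n_i(q)$ takes the same value at $q=a$, $q=1+a$ and $q=1$. This proves (a).

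By (a), every generator depends only on the image of its parameter in $A$. So $\Pi(K)$ does not change when $K$ is replaced by its image in $A$. If $A=0$, as for the tropical semifield $\mathbf Z$, then $\Pi(K)$ is trivial and 0.2(c) holds. From now on we assume that $K\subset A\ne0$.

**4.2.** Let $\lambda$ be a homomorphism from the root lattice to the multiplicative group $K$. As in [L19, 4.3], there is an automorphism $S_\lambda$ of $\Pi(K)$ which multiplies the parameter of $x_i$ by $\lambda(\alpha_i)$, divides that of $y_i$ by $\lambda(\alpha_i)$, and fixes $h_i(a)$. It acts in the same way on $\mathfrak U(K)$ and $U^+(A)$.

Conjugation by $h_i(a)$ is $S_\lambda$ for $\lambda(\alpha)=a^{\langle i,\alpha\rangle}$. Also $S_\lambda(n_i)=h_i(\lambda(\alpha_i))n_i$ by 4.1(a). It follows that

(a) $\operatorname{Ad}(n_i)S_\lambda=S_{\lambda\circ s_i}\operatorname{Ad}(n_i)$.

We show:

(b) *There is a homomorphism $\phi:U^+(A)\to\Pi(K)$ taking $x_i(a)$ to $x_i(a)$. It commutes with each $S_\lambda$.*

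Let $A_0$ be the set of $a\in A$ such that $n\pm a\in K$ for some integer $n>0$. It is a subring, because
$$2(nm\pm ab)=(n+a)(m\pm b)+(n-a)(m\mp b).$$
Let $K_0=\{a\in K;\ a,a^{-1}\in A_0\}$. It is a semifield, since $a^{-1}-(a+b)^{-1}\in K$ for $a,b\in K$. If $n\pm a\in K$, then $n+1\pm a\in K_0$. Hence $K_0$ is archimedean, and its ring of differences is $A_0$.

Let $\Pi^+(K)$ be the group with generators $x_i(a)$ and relations (R1), (R2). It is enough to show that $\Pi^+(K)\to U^+(A)$ is bijective. It is surjective because $A$ is a $\mathbf Q$-algebra.

Consider an element of the kernel, written as a word in the generators and their inverses, with parameters $a_1,\dots,a_m\in K$. Apply $S_\lambda$, where $\lambda(\alpha_i)=(1+\sum a_j)^{-1}$ for all $i$. All parameters now lie in $A_0$, so the new word comes from $\Pi^+(K_0)$. By 2.3(c), $\Pi^+(K_0)=U^+(A_0)$, and this group injects into $U^+(A)$. So the word is trivial, which proves (b).

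**4.3.** Extend the pinning to a Chevalley system $(x_\alpha)$ with $x_{\alpha_i}=x_i$ and $x_{-\alpha_i}=y_i$. The group $\operatorname{St}(A)$ is generated by symbols $x_\alpha(a)$, $a\in A$, subject to additivity in $a$ and to Chevalley's commutator relations for non-proportional roots. We show:

(a) *There is a homomorphism $\operatorname{St}(A)\to\Pi(K)$ which takes $x_{\alpha_i}(a)$ to $x_i(a)$ and $x_{-\alpha_i}(a)$ to $y_i(a)$.*

By 2.3(b), $\Pi(\mathbf Q_{>0})$ is the inverse image of $G(\mathbf Q)$ in the universal cover of $G(\mathbf R)$. Each $x_\alpha:\mathbf Q\to G(\mathbf Q)$ lifts to a homomorphism into this group. The lift is unique, since $\pi_1G(\mathbf R)$ is finitely generated. Let $e_\alpha\in\Pi(K)$ be the image of its value at $1$ under the map induced by $\mathbf Q_{>0}\to K$.

By uniqueness, we have $e_{\alpha_i}=x_i(1)$, $e_{-\alpha_i}=y_i(1)$, and $e_\alpha=\phi(x_\alpha(1))$ for $\alpha>0$. For the same reason $n_ie_\alpha n_i^{-1}=e_{s_i\alpha}^{\pm1}$, with the same sign as in $G$.

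Given $\alpha$, choose a product $n$ of the $n_i$ whose image in the Weyl group makes $\alpha$ positive. Let $\bar n$ be its image in $G(\mathbf Q)$. Define a homomorphism $\xi_\alpha:A\to\Pi(K)$ by
$$\xi_\alpha(a)=n^{-1}\phi(\bar nx_\alpha(a)\bar n^{-1})\,n.$$
By 4.2(a),(b), we have $\xi_\alpha(\lambda(\alpha))=S_\lambda(e_\alpha)$ for every $\lambda$. Since $\alpha$ is primitive in the root lattice, $\lambda(\alpha)$ takes every value in $K$, and $K$ generates $A$ additively. Hence $\xi_\alpha$ is independent of $n$, and $\xi_{\alpha_i}=x_i$, $\xi_{-\alpha_i}=y_i$.

For two non-proportional roots we can choose one $n$ which makes both positive. The commutator relation for these roots then follows from the one in $U^+(A)$. This proves (a).

**4.4.** We now prove 0.2(c). For $a,b\in K$ define elements of $\operatorname{St}(A)$ by
$$w_i(a)=x_{\alpha_i}(a)x_{-\alpha_i}(-a^{-1})x_{\alpha_i}(a),\qquad H_i(a)=w_i(a)w_i(1)^{-1},$$
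$$c_i(a,b)=H_i(a)H_i(b)H_i(ab)^{-1}.$$
In $\operatorname{St}(A)$ one has $H_i(a)x_\alpha(b)H_i(a)^{-1}=x_\alpha(a^{\langle i,\alpha\rangle}b)$ for $b\in A$; see [St, §3]. So the symbols $c_i(a,b)$ are central. Let $\Pi'$ be the quotient of $\operatorname{St}(A)$ by all of them.

By 4.1(a), the homomorphism 4.3(a) takes $H_i(a)$ to $h_i(a)$. It therefore factors through $\Pi'$.

Conversely, we check that $x_{\alpha_i}(a),x_{-\alpha_i}(a),H_i(a)$ satisfy (R1)–(R6) in $\Pi'$. Relations (R1) and (R2) hold because the positive and the negative root elements of $\operatorname{St}(A)$ generate copies of $U^+(A)$ and $U^-(A)$. Relation (R4) is a commutator relation, and (R6) was recalled above. Each $H_i$ is multiplicative in $\Pi'$, and
$$H_i(a)H_j(b)H_i(a)^{-1}=w_j(a^mb)w_j(a^m)^{-1}=H_j(b),\qquad m=\langle i,\alpha_j\rangle.$$
This gives (R5). Finally, 4.1(b) holds in $\Pi'$ by the definition and multiplicativity of $H_i$, and it is equivalent to (R3).

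We thus have homomorphisms in both directions between $\Pi'$ and $\Pi(K)$. They are mutually inverse on the root elements for $\pm\alpha_i$, which generate both groups. This proves 0.2(c).

**4.5.** Let $k$ be an ordered field, for example $\mathbf R(t)$ with the order used in [L19]. Assume that $G$ is not symplectic. By Matsumoto's theorem [Mt], $\operatorname{St}(k)$ is the universal central extension of $G(k)$, and its kernel is $K_2(k)$. Moreover $c_i(a,b)$ is the symbol $\{a,b\}$ if $\alpha_i$ is long, and a power of it otherwise.

Let $K_2^+(k)$ be the subgroup generated by the symbols with positive entries. Since $\{-1,a\}=\{a,a\}$, the quotient $K_2(k)/K_2^+(k)$ is generated by $\{-1,-1\}$. The sign symbol of the ordering shows that this quotient has order $2$. Hence:

(a) *$\Pi(k_{>0})=\operatorname{St}(k)/K_2^+(k)$ is a perfect central extension of $G(k)$ by a group of order $2$.*

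## 5. Homology and $K$-theory

**5.1.** We show:

(a) *Let $k\subset\mathbf R$, and let $G$ be almost simple of rank $\ge2$ and not symplectic. Then $H_1(\mathfrak G(k_{>0});\mathbf Z)=0$ and $H_2(\mathfrak G(k_{>0});\mathbf Z)=K_2^+(k)$.*

By 0.2(a), $\pi_2B\mathfrak G(k_{>0})=\pi_2G(\mathbf R)=0$. So the homology in degrees $\le2$ is that of the group $\Pi(k_{>0})$. By 4.5, this group is perfect and its universal central extension is $\operatorname{St}(k)$, with kernel $K_2^+(k)$. This proves (a).

For $k=\mathbf Q$, Tate's computation [Mi71, §11] identifies $K_2^+(\mathbf Q)$ with $\bigoplus_p\mathbf F_p^*$.

**5.2.** Let $G$ be almost simple, with exponents $e_1,\dots,e_r$. We show:

(a) *Let $K$ be the semifield of totally positive elements in a totally real number field $k$ of degree $d$. Then $H^*(\mathfrak G(K);\mathbf R)$ is an exterior algebra with $d$ generators of degree $2e_j+1$ for each $j=1,\dots,r$.*

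Here $\Gamma=G(k)$ and $\mathcal G=G(\mathbf R)^d$. Let $\mathfrak g$ be the Lie algebra of $\mathcal G$. Let $\mathcal H$ be a maximal compact subgroup, with Lie algebra $\mathfrak h$; it is connected.

By 2.3(a), the cohomology in question is computed by the complex $C^*(\Gamma;\Omega^*(\mathcal G))$ of group cochains with values in differential forms. The left invariant forms give a multiplicative map
$$\Lambda^*\mathfrak g^*\longrightarrow C^*(\Gamma;\Omega^*(\mathcal G)).$$
Filter both sides by total degree minus the degree along the fibres of $\mathcal G\to\mathcal G/\mathcal H$. Since $\mathcal H$ is compact and connected, the induced map of $E_2$-terms is
$$H^*(\mathfrak g,\mathfrak h)\otimes H^*(\mathfrak h)\longrightarrow H^*(\Gamma;\mathbf R)\otimes H^*(\mathfrak h).$$

By van Est's theorem, the map on the first factors is the restriction from the continuous cohomology of $\mathcal G$ to the cohomology of $G(k)$. Borel and Yang [BY, Theorem 2.1] proved that this restriction is an isomorphism for simply connected, absolutely almost simple $G$. Hence $H^*(\mathfrak G(K);\mathbf R)=H^*(\mathfrak g)$, which is the stated exterior algebra. This proves (a), and with 5.1 it proves 0.3(a).

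**5.3.** Write $G(\mathbf R)^\delta$ for $G(\mathbf R)$ with the discrete topology. Milnor's conjecture [Mi83] predicts that $BG(\mathbf R)^\delta\to BG(\mathbf R)$ is an isomorphism on homology with coefficients in $\mathbf F_\ell$.

(a) *For a prime $\ell$, the following are equivalent:*

(i) *Milnor's conjecture holds for $G(\mathbf R)$ and $\ell$;*

(ii) *the abstract monoid $G_{\ge0}$ is $\mathbf F_\ell$-acyclic;*

(iii) *the complex $\mathbf F_\ell[\operatorname{Conf}_\bullet(\mathbf R_{>0})]$ is exact in positive degrees.*

Since $BG(\mathbf R)$ is simply connected, the Serre spectral sequence shows that (i) holds exactly when the homotopy fibre is $\mathbf F_\ell$-acyclic. By 0.2(a), this fibre is $B\mathfrak G(\mathbf R_{>0})$, and $\mathfrak G(\mathbf R_{>0})=G_{\ge0}$ by [L19, 2.10(f)]. The equivalence with (iii) is 0.2(b). This proves (a), and hence 0.3(b).

**5.4.** For $k\subset\mathbf R$, let $\mathfrak M(k)=\bigcup_nSL_n(k)_{\ge0}$ be the union of the monoids $\mathfrak G(k_{>0})$ for the groups $SL_n$. By 0.2(a) and 2.4(a), $B\mathfrak M(k)$ is the homotopy fibre of $BSL(k)\to BSO$. We show:

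(a) *There is a fibre sequence $B\mathfrak M(k)^+\to BSL(k)^+\to BSO$. Hence, for $n\ge2$, there is an exact sequence*
$$K_{n+1}(k)\to\pi_{n+1}BSO\to\pi_nB\mathfrak M(k)^+\to K_n(k)\to\pi_nBSO.$$

Since $BSO$ is simply connected, the map $BSL(k)\to BSO$ factors through $BSL(k)^+$. Let $F$ be the homotopy fibre of $BSL(k)^+\to BSO$. The map $B\mathfrak M(k)\to F$ is a base change of the acyclic map $BSL(k)\to BSL(k)^+$, so it is acyclic.

The group $\pi_1F$ is a quotient of $\pi_2BSO$, hence abelian. It is also a quotient of $\pi_1B\mathfrak M(k)$, which is perfect by 4.5(a). So $F$ is simply connected, and $F=B\mathfrak M(k)^+$. This proves (a), and hence 0.3(c).

For $k=\mathbf R$, Suslin [Su] proved that $BSL(\mathbf R)^\delta\to BSO$ is an isomorphism on homology with finite coefficients. Its homotopy fibre is therefore acyclic modulo every prime, and we obtain:

(b) *The integral homology groups of the abstract monoid $\bigcup_nSL_n(\mathbf R)_{\ge0}$ in positive degrees are $\mathbf Q$-vector spaces.*
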